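\documentclass[11pt]{amsart}
\usepackage{amsthm,amsfonts,amsmath}
\usepackage[margin=29mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Open Problem}

\newcommand{\DD}[1]{\ensuremath{\widehat{\mathcal{D}}_{#1}}}
\newcommand{\tw}{\mathsf{tw}}
\newcommand{\pw}{\mathsf{pw}}

\begin{document}

\title{Graph Minors, Minimum Degree and Block Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\widehat{\mathcal D}_k$ be the set of minor-minimal graphs with minimum degree greater than $k$. Fijav\v{z} and Wood proved that every block decomposition tree occurs in $\widehat{\mathcal D}_k$ for some $k$. This paper does three things:
\begin{enumerate}
\item We give a short proof of their theorem. One construction covers all trees, always yields a regular graph, and halves their general bound on the degree.
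\item We show that every sufficiently large $k$ works, and that the least such $k$ is linear in the size of the tree.
\item We reprove their other three main results. For complete multipartite graphs, the proof avoids brambles.
\end{enumerate}
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Robertson and Seymour \cite{RS} showed that finitely many forbidden minors suffice to describe any minor-closed class of graphs\footnote{Graphs are finite, simple and non-empty. Given a partition of $V(G)$ into sets that induce connected subgraphs, called \emph{branch sets}, shrink each set to one vertex and discard loops and repeated edges. The result is a \emph{contraction minor} of $G$. An edge of $G$ is \emph{contracted} if its ends lie in one branch set, and the contraction minor is \emph{proper} if some edge is contracted. A \emph{minor} of $G$ is a contraction minor of a subgraph of $G$.}. One natural class consists of the graphs $G$ such that $\delta(H)\leq k$ for all minors $H$ of $G$, where $\delta$ denotes minimum degree. Such graphs are said to have \emph{contraction degeneracy} at most $k$; see \cite{WKB}. Write \DD{k} for the set of minimal forbidden minors of this class. Thus $G\in\DD{k}$ means that $\delta(G)>k$, while $\delta(H)\leq k$ for each proper minor $H$ of $G$.

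Fijav\v{z} and Wood \cite{FW} proved four main results about \DD{k}. The one with the most involved proof says that these graphs can have any block decomposition tree\footnote{The \emph{block decomposition tree} of a connected graph has a \emph{block node} for each block and a \emph{cut node} for each cut-vertex, with adjacency given by containment. Each cut node has degree at least $2$.}, for a suitable $k$. Our purpose is to give a simple proof of this theorem, in the following stronger form.

\begin{theorem}\label{thm:main}
Let $T$ be a block decomposition tree with $m\geq1$ edges, and let $d:=4m$. Then some $d$-regular graph in \DD{d-1} has block decomposition tree $T$.
\end{theorem}

The one remaining tree, with no edges, is realised by $K_{k+2}\in\DD{k}$. The whole proof of Theorem~\ref{thm:main} is in Sections~\ref{sec:basics} and \ref{sec:blocks}, and it uses no outside result.

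The only earlier proof that we know of is the original one, which has two stages\footnote{Numbered references are to the arXiv version of \cite{FW}. In Theorems 7.7 and 7.8 there, the graphs have minimum degree $d$, so \DD{d+1} should read \DD{d-1}.}. First, Fijav\v{z} and Wood treat trees whose block nodes have degree at most $2$. They root the tree, colour its edges red and blue, define an edge labelling whose properties take five lemmas, and glue together `horned graphs' according to the labels. This gives a $d$-regular graph with $8\leq d\leq4m$ \cite[Theorem 7.7]{FW}. Second, they subdivide a general tree, apply the first stage, partition the resulting graph into bags, add a vertex for each bag, and analyse the contractions again for three kinds of block. This gives minimum degree at most $8m$, without regularity \cite[Theorem 7.8]{FW}. Theorem~\ref{thm:main} contains both statements, since $m\geq1$ forces $m\geq2$.

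We borrow three ideas from \cite{FW}: attaching horns to a clique along matchings, reading the degrees of the horns from subtrees, and a triangle count used there for small regular graphs. The simplification has three sources. A block may have any number of horns, which removes the second stage. The degree of a horn in a block is just four times the size of a subtree, which removes the root, the colours and the five lemmas. Finally, we never determine what an individual block contracts to. Instead we count the edges leaving a whole cluster of affected blocks.

Section~\ref{sec:general} extends Theorem~\ref{thm:main} to all $d\geq4m$, and shows that $d>m/2$ is necessary. For completeness, Sections~\ref{sec:small} and \ref{sec:multipartite} prove the other three main results of \cite{FW}.

\section{Basics}\label{sec:basics}

The first lemma reduces our task to contraction minors. It is \cite[Lemma 2.1]{FW}, and we include a proof.

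\begin{lemma}\label{lem:basic}
Let $d\geq1$. A graph $G$ is in \DD{d-1} if and only if $G$ is connected, $\delta(G)=d$, each edge has an end of degree $d$, and no proper contraction minor of $G$ has minimum degree at least $d$.
\end{lemma}

\begin{proof}
$(\Longrightarrow)$ We have $\delta(G)\geq d$. This inequality survives passing to a component, or deleting an edge whose ends both have degree greater than $d$. So all four conditions follow from minimality.

$(\Longleftarrow)$ Let $H$ be a minor of $G$ with $\delta(H)\geq d$. Since $G$ is connected, unused vertices can be added one at a time to adjacent branch sets. So $H$ is a spanning subgraph of a contraction minor, which has minimum degree at least $d$ and is therefore $G$ itself. Each edge of $G$ has an end of degree $d$, so $H=G$.
\end{proof}

The second lemma is a local version of the count in \cite[Lemma 5.1]{FW}. Let $N[Q]$ consist of the vertices in a set $Q$ and all their neighbours.

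\begin{lemma}\label{lem:count}
Let $H$ be a contraction minor of $G$ with $\delta(H)\geq d$. Let $Q$ be a set of vertices of degree $d$ in $G$, such that $Q$ contains a branch set and $|N[Q]|=d+1+t$. If $vw$ is a contracted edge with $v,w\in N[Q]$, then $v$ and $w$ have at most $2t-2$ common neighbours in $Q$.
\end{lemma}

\begin{proof}
Call a vertex of $N[Q]$ \emph{crowded} if its branch set contains another vertex of $N[Q]$. At least $d+1$ branch sets meet $N[Q]$, namely one inside $Q$ and its neighbours in $H$. So if we keep one vertex of $N[Q]$ from each branch set that meets it, then at most $t$ vertices are discarded. At least half of the crowded vertices are discarded. Hence at most $2t$ vertices are crowded.

Both $v$ and $w$ are crowded. Let $x\in Q$ be a common neighbour of $v$ and $w$. Then $\{x\}$ is not a branch set, as it would have degree less than $d$ in $H$. So the branch set of $x$ contains a neighbour of $x$, and $x$ is crowded too.
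\end{proof}

\section{Block Structure}\label{sec:blocks}

This section proves Theorem~\ref{thm:main}. Fix $T$, $m$ and $d=4m$ as in the statement. Throughout, $b$ denotes a block node and $c$ a cut node. For each edge $cb$ of $T$, let $T_{cb}$ be the component of $T-c$ that contains $b$, and let $|T_{cb}|$ be its number of nodes.

Construct a graph $G$ as follows. Start with the cut nodes of $T$, which we call \emph{horns}, and with pairwise disjoint cliques $Q_b$ of $d+1$ new vertices, one for each block node $b$. In each $Q_b$ choose pairwise edge-disjoint matchings $M_{cb}$, one for each neighbour $c$ of $b$ in $T$, such that
\[
M_{cb}\text{ covers exactly }4|T_{cb}|\text{ vertices.}
\]
Delete the edges of each $M_{cb}$, and join $c$ to the vertices that $M_{cb}$ covered.

To see that the matchings exist, identify $Q_b$ with $\mathbb{Z}_{d+1}$. Since $d+1$ is odd, for each residue $i$ the edges $xy$ with $x+y=i$ form a matching that covers $d\geq4|T_{cb}|$ vertices. Use part of a different such matching for each of the at most $m$ neighbours of $b$.

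Let $G_b$ be the subgraph of $G$ induced by $N[Q_b]$, that is, by $Q_b$ and the neighbours of $b$ in $T$.

\begin{lemma}\label{lem:graph}
The graph $G$ is $d$-regular and has block decomposition tree $T$. If $b$ has degree $t$ in $T$, then the ends of each edge of $G_b$ have at least $2t-1$ common neighbours in $Q_b$.
\end{lemma}

\begin{proof}
A vertex of $Q_b$ gains one edge for each edge that it loses, so it has degree $d$. A horn $c$ has degree $\sum_b4|T_{cb}|=4m=d$, since $T-c$ has $m$ nodes.

Fix $b$ of degree $t$. Each $T_{cb}$ contains $b$ and $t-1$ of its neighbours. So each horn of $G_b$ has at least $4t$ neighbours in $Q_b$. Each vertex of $Q_b$ is non-adjacent to at most $t$ other vertices of $Q_b$, and thus has at least $d-t\geq3t$ neighbours there. Now let $vw$ be an edge of $G_b$. No two horns are adjacent, so we may assume that $w\in Q_b$. Then $v$ has at least $3t-1$ neighbours in $Q_b-\{w\}$, and all but at most $t$ of them are adjacent to $w$. This proves the last claim.

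Two non-adjacent vertices of $Q_b$ have at least $2(d-t)-(d-1)\geq2$ common neighbours in $Q_b$. So $G[Q_b]$ is $2$-connected, and hence so is $G_b$. The graphs $G_b$ are glued at the horns in the pattern of the tree $T$. Thus they are the blocks of $G$, and $T$ is the block decomposition tree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:basic} and \ref{lem:graph}, it remains to rule out a proper contraction minor $H$ of $G$ with $\delta(H)\geq d$. Suppose that $H$ exists. Call a block node $b$ \emph{active} if $G_b$ contains a contracted edge. Since $|N[Q_b]|=d+1+\deg_T(b)$, Lemmas~\ref{lem:count} and \ref{lem:graph} give:
\begin{equation}\label{eqn:active}
\text{if $b$ is active, then $Q_b$ contains no branch set.}
\end{equation}

Delete the inactive block nodes from $T$. Let $S$ be a component of what remains that contains an active node, and say $S$ has $s$ nodes. Let $U$ consist of the horns in $S$ and the sets $Q_b$ with $b\in S$.

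Each edge of $T$ that leaves $S$ joins a horn $c\in S$ to an inactive node $b$, and the corresponding trees $T_{cb}$ are the components of $T-S$. The edges of $G$ that leave $U$ are those from $c$ to $Q_b$ for these pairs $cb$. So none of them is contracted, and their number is
\[
\sum4|T_{cb}|=4(m+1-s).
\]
In particular, $U$ is a union of branch sets. A branch set with no horn lies inside one $Q_b$, so by \eqref{eqn:active}, each branch set in $U$ contains a horn. Thus $U$ contains at most $s-1$ branch sets. Each of them has degree in $H$ at most
\[
(s-2)+4(m+1-s)=d+2-3s<d,
\]
a contradiction.
\end{proof}

\section{Other Values of $k$}\label{sec:general}

The last inequality has room to spare, which lets us prescribe the minimum degree.

\begin{proposition}\label{prop:all}
Let $T$ be a block decomposition tree with $m\geq1$ edges. For each $d\geq4m$, some graph in \DD{d-1} has block decomposition tree $T$. It can be chosen to be regular if $d$ is even.
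\end{proposition}

\begin{proof}
Let $D$ be the even member of $\{d,d+1\}$. Give one block node weight $4+D-4m$, and all other nodes weight $4$. The total weight is $D+4$. Repeat the construction with $4|T_{cb}|$ replaced by the weight of $T_{cb}$. This weight is even, and is at most $D-4<d-1$ since $c$ has a second neighbour. Each matching $\{xy:x+y=i\}$ in $\mathbb{Z}_{d+1}$ covers at least $d-1$ vertices, so the matchings $M_{cb}$ exist.

The horns are pairwise non-adjacent and have degree $D$, and all other vertices have degree $d$. The rest of the proof of Lemma~\ref{lem:graph} is unchanged, and so \eqref{eqn:active} holds. At most $D+4-4s$ edges leave $U$. Since $s\geq2$, each branch set in $U$ has degree at most $(s-2)+(D+4-4s)\leq d+3-3s<d$. Lemma~\ref{lem:basic} completes the proof.
\end{proof}

The next result shows that, for every tree, the degree in Theorem~\ref{thm:main} is optimal up to a constant factor. Its proof also explains why the degrees of the horns must grow with the sizes of the subtrees.

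\begin{proposition}\label{prop:lower}
A graph $G\in\DD{d-1}$ has at most $d$ blocks. If its block decomposition tree has $m$ edges, then $d\geq\frac{m}{2}+1$.
\end{proposition}

\begin{proof}
Root the tree at a block $R$, and put $\varphi(R):=d$. For each other block $X$, let $\varphi(X)$ be the degree in $X$ of the parent cut-vertex of $X$. Let $\psi(X)$ be the sum of $\varphi$ over the grandchildren of $X$.

Contract a block $X$ to one vertex. The new vertex has degree at least $d-\varphi(X)+\psi(X)$. No other degree changes, since no vertex outside $X$ has two neighbours in $X$. So the new vertex has degree less than $d$, and $\varphi(X)\geq1+\psi(X)$. By induction, $\varphi(X)$ is at least the number of blocks in the subtree rooted at $X$. Taking $X=R$ gives the first claim. The second follows since at most $m/2$ of the $m+1$ nodes are cut nodes.
\end{proof}

\begin{problem}
Let $d(m)$ be the least integer such that each block decomposition tree with $m$ edges occurs in \DD{d-1} for some $d\leq d(m)$. Does $d(m)/m$ converge, and if so, to which value in $[\frac12,4]$?
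\end{problem}

\section{Small Regular Graphs and Added Vertices}\label{sec:small}

The next two results are Theorems 1.1 and 1.2 of \cite{FW}. Their original proofs are already short, and the arguments below are condensed versions of them.

\begin{theorem}
If $G$ is $(k+1)$-regular with $n<\frac43(k+2)$ vertices, then $G\in\DD{k}$. Whenever $k\equiv1\pmod3$, this fails for some $(k+1)$-regular graph with $n=\frac43(k+2)$.
\end{theorem}

\begin{proof}
Each vertex is non-adjacent to $t:=n-k-2$ others, and the hypothesis says that $n>4t$. So any two vertices have at least $n-2-2t\geq2t-1$ common neighbours, and $G$ is connected. By Lemma~\ref{lem:count} with $Q=V(G)$ and $d=k+1$, no proper contraction minor has minimum degree at least $k+1$. Now apply Lemma~\ref{lem:basic}.

If $k+2=3p$, replace each vertex of a $4$-cycle by a copy of $K_p$, and join consecutive copies completely. This graph is $(k+1)$-regular with $4p$ vertices. Contracting a perfect matching between two consecutive copies gives $K_{k+2}$ as a proper minor.
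\end{proof}

\begin{theorem}
Let $G\in\DD{k}$, and let $L$ be its set of vertices of degree $k+1$. Form $G'$ by adding a vertex $z$ with neighbourhood $A\subseteq V(G)$. Then $G'\in\DD{k+1}$ exactly when $A=L$.
\end{theorem}

\begin{proof}
We use Lemma~\ref{lem:basic} throughout. Each edge of $G$ has an end in $L$. So either $L=V(G)$, or $L$ contains all the neighbours of a vertex of degree at least $k+2$. In both cases $|L|\geq k+2$.

$(\Longrightarrow)$ Since $\delta(G')=k+2$, we have $L\subseteq A$. If $y\in A-L$, then both ends of $yz$ have degree at least $k+3$, which is impossible.

$(\Longleftarrow)$ The graph $G'$ is connected with minimum degree $k+2$, and each edge has an end in $L$. Suppose that a proper contraction minor of $G'$ has minimum degree at least $k+2$. Deleting the branch set of $z$ leaves a minor of $G$ with fewer vertices than $G$ and minimum degree at least $k+1$, a contradiction.
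\end{proof}

\section{Complete Multipartite Graphs}\label{sec:multipartite}

Let $f$ be one of connectivity $\kappa$, minimum degree $\delta$, treewidth $\tw$ and pathwidth $\pw$. Call $G$ an \emph{$(f,k)$-obstruction} if $f(G)>k$ and $f(H)\leq k$ for each proper minor $H$. Thus \DD{k} is the set of $(\delta,k)$-obstructions. The following theorem combines Theorems 1.4, 8.4 and 8.9 of \cite{FW}.

\begin{theorem}\label{thm:multipartite}
Let $k\geq1$. A complete multipartite graph $G$ is an $(f,k)$-obstruction if and only if $\delta(G)=k+1$, at least three colour classes have the maximum size, and
\begin{enumerate}
\item[(a)] for $f\in\{\kappa,\delta\}$: at most one class is smaller;
\item[(b)] for $f\in\{\tw,\pw\}$: all classes have size $1$, or all have size $2$.
\end{enumerate}
\end{theorem}

We need some standard facts; see \cite{Bod} for background. The vertex cover number $\tau$ does not increase under taking minors, and $\kappa\leq\delta\leq\tw\leq\pw\leq\tau$. A graph of treewidth at most $k$ is a spanning subgraph of a chordal graph with no clique on $k+2$ vertices. Dirac \cite{Dirac} proved that a chordal graph that is not complete has two non-adjacent \emph{simplicial} vertices, meaning that the neighbourhood of each is a clique. Our use of this pair of vertices is modelled on the treewidth lower bound of Ramachandramurthi \cite{Rama}, and replaces the bramble arguments in \cite{FW}.

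\begin{proof}[Proof of Theorem~\ref{thm:multipartite}]
Say $G$ has $n$ vertices and its largest class has size $\alpha$. Any set of more than $\alpha$ vertices meets two classes, and so induces a connected subgraph. Hence $\kappa(G)\geq n-\alpha=\tau(G)$, and all five parameters equal $n-\alpha$. Deleting a vertex lowers this value by at most $1$. So we may assume that $n-\alpha=k+1$.

Each minor with fewer than $n$ vertices is a minor of $G/e$ for some edge $e$. The graph $G/e$ is again complete multipartite: two classes lose a vertex, and a class of size $1$ appears. Since $f(G/e)=\tau(G/e)$, no minor of $G/e$ has a larger value of $f$. So all these minors have $f\leq k$ exactly when each $G/e$ still has a class of size $\alpha$. This holds exactly when $G$ has at least three classes of size $\alpha$. (If $\alpha=1$ then both statements hold, as $n\geq3$.) Assume this from now on. Edge deletion does not increase $f$, so $G$ is an obstruction exactly when $f(G-vw)\leq k$ for each edge $vw$. Call a vertex \emph{high} if its degree exceeds $k+1$, that is, if its class is smaller than $\alpha$.

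(a) If at most one class is smaller than $\alpha$, then no edge $vw$ has two high ends, and $f(G-vw)\leq\delta(G-vw)\leq k$. Otherwise choose $vw$ with two high ends. We claim that $G-vw$ is $(k+1)$-connected. Suppose that a set $Z$ of at most $k$ vertices separates it. Then $G-Z$ has more than $\alpha$ vertices, so it is connected, and $vw$ is a cut-edge of it. A complete multipartite graph with a cut-edge is a star. So the class of $v$ or of $w$ has at least $\alpha$ vertices, a contradiction.

(b) Suppose that $f(G-vw)\leq k$. Then $G-vw$ spans a chordal graph $F$ with no clique on $k+2$ vertices. Since $n\geq k+2$, the graph $F$ is not complete, and so has two simplicial vertices. They have degree at most $k$, so they are $v$ and $w$, and neither is high. Any two other vertices are adjacent in $F$: if they share a class, then both are neighbours of $v$ or both are neighbours of $w$. Hence $n-2\leq k+1$, that is, $\alpha\leq2$. Thus an obstruction has no high vertex and has $\alpha\leq2$.

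Conversely, if $\alpha=1$ then $f(G-vw)\leq\tau(G-vw)=k$. If all classes have size $2$, let $\{v,v'\}$ and $\{w,w'\}$ be two of them, and let $R$ be the union of the others. As in \cite{FW}, the bags $R\cup\{v,w'\}$, $R\cup\{v',w'\}$ and $R\cup\{v',w\}$ show that $\pw(G-vw)\leq n-3=k$.
\end{proof}

\end{document}
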